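# Zero uncertainty exponent and basin boundaries of full dimension from coupled Chialvo neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two identical, electrically coupled Chialvo neurons can have the strongest final state sensitivity that the uncertainty exponent can express. In the regime studied, every orbit of an isolated neuron converges to an equilibrium. The coupled pair nevertheless has a stable spiking orbit in addition to its rest state. For uncountably many couplings, the common boundary of the two basins has Hausdorff dimension 4 and the uncertainty exponent is exactly zero. For a set of couplings of positive measure there is also a strange attractor, and the three basins share a boundary set of dimension as close to 4 as desired. No numerical computation is used.

## I. Introduction

The Chialvo map [1] is a two-variable model of an excitable cell. Coupled copies of it can have several attractors, and a small error in the initial state may then change the final state. The probability of such a change typically scales as $\epsilon^{\mathfrak u}$, where $\epsilon$ is the size of the error and $\mathfrak u$ is the uncertainty exponent [2].

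Lamb and Le [3] simulated two coupled nonchaotic Chialvo neurons. They found coexisting chaotic and nonchaotic attractors, with $\mathfrak u\approx0.182$ and a basin boundary of dimension about $3.82$. Their table of other parameters reaches $\mathfrak u\approx0.016$ for multistable systems, and smaller values when the chaos is only transient. Ref. [4] reports similar behavior in several neuron models. All of these results are numerical.

Rigorous work on the Chialvo map has treated its one-dimensional reduction [5] and, with computer assistance, the single neuron [6]. Attractors created by coupling quiescent units have been studied in piecewise linear neuron maps [7] and in differential equations [8,9]. We know of no proof of a fractal basin boundary for the Chialvo pair.

Here we give such a proof and show that $\mathfrak u$ attains its least possible value, zero. The recovery parameters may be $b=2.2$ and $c=0.26$, as in Ref. [3], with any $a<1$ close enough to 1. The current and couplings are much smaller than those used there.

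Several of our tools are established. Rescaling near a homoclinic tangency to obtain thick horseshoes is due to Newhouse [10] and to Palis and Takens [11]. Nested parameter choices produce full dimension in work of Shishikura [12] and of Gorodetski and Kaloshin [13]. Our single-neuron estimate follows the multiplier idea of Zames and Falb [14], and the strange attractor comes from a theorem of Viana [15].

Sec. II states the theorem, treats the single neuron, and reduces the pair to a polynomial return map. Sec. III analyzes the basins, and Sec. IV discusses the scope of the result.

## II. The model and behavior

The pair is the map $F$ of $\mathbb R^4$ given, for $\{i,j\}=\{1,2\}$, by
$$x_i'=x_i^2e^{y_i-x_i}+I+g_i(x_j-x_i),\qquad y_i'=ay_i-bx_i+c. \tag{1}$$

Put $r=c/(1-a)$, and let $\Omega$ be any box containing $\{0\le x_i\le3,\ |y_i-r|\le1\}$. Choose one state uniformly in $\Omega$ and another uniformly in the $\epsilon$-ball around it. Given two basins $B_0,B_1$, let $\varrho(\epsilon)$ be the probability that one state lies in each, and set
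$$\mathfrak u=\limsup_{\epsilon\to0}\frac{\ln\varrho(\epsilon)}{\ln\epsilon}.$$
Counting further attractors could only increase $\varrho$.

**Theorem.** *Fix $b>2$ and $c>0$. For every $a<1$ sufficiently close to 1, there are $I>0$, $g_1>0$ and an interval $\mathcal G$ of couplings $g_2>0$ with the following properties.*

*(i) Every orbit of the isolated neuron converges to an equilibrium, and almost every orbit converges to the same rest state.*

*(ii) For all $g_2\in\mathcal G$, the pair has a stable rest state, with basin $B_0$, and a stable periodic orbit of alternating spikes, with basin $B_1$. For uncountably many $g_2\in\mathcal G$,*
$$\dim_H(\partial B_0\cap\partial B_1)=4\quad\text{and}\quad\mathfrak u=0.$$

*(iii) Let $\delta>0$. For a positive-measure set of $g_2\in\mathcal G$ there is also a strange attractor, with basin $B_2$, and*
$$\dim_H(\partial B_0\cap\partial B_1\cap\partial B_2)>4-\delta,\qquad\mathfrak u<\delta.$$
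*With a third stable periodic orbit in place of the strange attractor, these bounds hold on an open set of all six parameters.*

Set $R=e^r$, $z=Rx$, $v=y-r$, $I=J/R$ and $g_i=\kappa_i/R^2$. Then Eq. (1) becomes
$$z_i'=z_i^2e^{v_i-z_i/R}+J+\kappa_iR^{-2}(z_j-z_i),\qquad v_i'=av_i-bz_i/R. \tag{2}$$
We take
$$J=(1-\eta^2)/4,\qquad r^{-2}<\eta<2r^{-2},$$
with one further condition on $\eta$ in Sec. III D. The map $f(z)=z^2+J$ has fixed points $z_\pm=(1\pm\eta)/2$, which approximate the threshold and the rest voltage. Throughout Secs. II and III A, $r$ is large, $o(1)$ refers to $r\to\infty$, and constants $C$ depend only on $b,c$.

### A. The individual neuron

The first lemma covers both the isolated neuron and the pair.

**Lemma 1.** *Let $0\le\kappa_i\le1$. All states with $0\le z_i\le z_+-R^{-1/4}$ and $v_i\le R^{-1/3}$ converge to one stable equilibrium.*

*Proof.* The bounds $z_i\ge0$ and $v_i\le R^{-1/3}$ persist, and $\bar z=\max z_i$ obeys $\bar z'\le f(\bar z)+R^{-1/3}$. Since $f(z)-z=(z-z_-)(z-z_+)$, the orbit enters the invariant convex set where $\bar z\le z_-+\eta/4$. There $|\partial z_i'/\partial z_i|\le1-\eta/3$ and $|\partial z_i'/\partial v_i|\le1$. Hence Eq. (2) is a contraction in the norm $\max_i(|z_i|,R^{1/2}|v_i|)$. ∎

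**Proof of part (i).** Subscripts now denote time. After one step $z\ge J$, so eventually $v<0$ and the orbit is bounded. If $z\le z_+$ at such a time, comparison with $f$ and Lemma 1 give convergence to rest. We may therefore assume $z_k>z_+$ and $v_k<0$ for all $k$.

*Case 1: $z_k\le r$ for some $k$.* From $z_{k+1}>z_+$ we get $v_k\ge-3\ln r$. This bound persists while $x\le1/r$.

Suppose that $x$ later exceeds $1/r$, and fix $\theta\in(2/b,1)$. At the first such time, either $x\ge\theta r$ or the next voltage is at least $r^{-5}R^{1-\theta}\ge\theta r$. But $x_m\ge\theta r$ implies $v_{m+1}\le-b\theta r$, and then $z_{m+2}\le J+R^{2-b\theta}<z_+$. This is a contradiction.

Thus $x\le1/r$ from time $k$ on, and the voltage equation improves this to $x\le2rR^{-1/2}$. Eventually $|v|+x\le R^{-1/3}$. We then also have $z\le1$, since otherwise $z$ would grow by at least $1/5$ at every step.

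In this region, differences between two orbits satisfy
$$|\Delta z'|\ge(1+\eta/2)|\Delta z|-|\Delta v|,\qquad|\Delta v'|\le a|\Delta v|+b|\Delta z|/R.$$
The inequality $|\Delta z|>R^{1/2}|\Delta v|$ would persist and force exponential growth. So it never holds, and $|\Delta v'|\le(a+bR^{-1/2})|\Delta v|$. Comparing the orbit with its time shift shows that it converges. Moreover, the states that stay in this region form a graph over $v$, which is a null set.

*Case 2: $z_k>r$ for all $k$.* Define
$$u_k=\ln x_k,\qquad\chi_k=\ln\frac{x_k}{x_k-I},\qquad d=b-a>1.$$
The function $\chi(u)$ has Lipschitz constant at most $1/r$ here. With $S$ the time shift, eliminating $y$ gives
$$(S+d)x=c+(S-a)(2-S)u+S(S-a)\chi.$$

Since $d>1$, the operator $S+d$ is invertible on bounded sequences. Put $q=(S+d)^{-1}u$, $A_k=q_{k+1}-q_k$, and $D_k=u_{k+1}-u_k=A_{k+1}+dA_k$. Then
$$x_k=\text{const}+2aA_k-A_{k+1}+(1-a)q_{k+1}+\big([T_0+T_1(S)(S-1)]\chi\big)_k. \tag{3}$$
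Here $T_0=(1-a)/(1+d)$, and $T_1$ is a power series whose coefficients decay geometrically, uniformly in $a$.

Multiply Eq. (3) by $D_k$ and sum over $k\le N$. Up to terms bounded in $N$:

- The constant contributes nothing.
- The $A$ terms contribute at least $(2ad-1-|2a-d|)\sum A_k^2$.
- The $q$ term contributes $\tfrac12(1-a)(d-1)\sum A_k^2\ge0$.
- The $\chi$ terms contribute at most $(C/r)\sum A_k^2$ in modulus. For $T_1$, use $|\chi_{k+1}-\chi_k|\le|D_k|/r$. For $T_0$, compare $\chi_kD_k$ with $\int_{u_k}^{u_{k+1}}\chi\,du$, which telescopes.

As $a\to1$, the coefficient $2ad-1-|2a-d|$ tends to $\min\{3(b-2),b\}>0$. On the other hand, convexity gives $x_kD_k\le x_{k+1}-x_k$, so the left side is bounded above. Hence $\sum A_k^2<\infty$ and $D_k\to0$. Every limit point is therefore an equilibrium. Equilibria are isolated, so the orbit converges.

The map is injective here, because $a\ln(x'-I)-y'=2a\ln x+dx-c$ increases with $x$. Its Jacobian in $(u,y)$ is $(1-I/x')(2a+dx)\ge3/2$. Any bounded forward-invariant set in $\{z>r\}$ is therefore null.

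Finally, preimages of null sets under this analytic map are null. This proves (i). ∎

### B. The coupled system

A spike in one neuron can lift the other just above threshold. The second neuron lingers there while the first recovers, and then fires in turn. We now compute this exchange.

Define
$$n=\lceil r^{5/2}\rceil,\quad L=(1+\eta)^n,\quad\rho=L^{-1/4},\quad h(s)=s^2e^{-s},\quad H_0=h(2)=\max_{s\ge0}h.$$
Since $\ln L$ is of order $\sqrt r$, $L$ exceeds every power of $r$ and is $R^{o(1)}$. Escape from threshold and recovery are described by the sequences
$$\zeta_0=2R,\quad\zeta_{k+1}=\sqrt{\zeta_k-J};\qquad Z_0=0,\quad Z_{k+1}(H)=Z_k(H)^2e^{-bRHa^k}+J.$$
Put $\Lambda_m=(f^m)'(\zeta_m)/R$.

Let $\Sigma_i$ consist of the states in which $x_i=s$ with $|s-2|\le2\rho$, the partner has $z_j$ near $1/2$ with $Y:=f^2(z_j)$ within $1/10$ of $z_-$, and $|v_1|,|v_2|\le R^{-1/3}$. States and couplings may be complex, with $|\kappa_i|\le1$. Write $K=Y+\kappa_jh(s)$.

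**Lemma 2.** *Let $m\in\{n,n+1\}$.*

*(a) We have $0<\zeta_m-z_+\le C/L$ and $L\le\Lambda_m\le r^CL$. For $|H-H_0|\le1/10$, we have $|Z_{m+2}-z_-|+|Z_{m+2}'|\le C/L$.*

*(b) On the disc $|\Lambda_m(K-\zeta_m)|\le4\rho$, we have $(f^m)'(K)/R=\Lambda_m(1+o(1))$.*

*(c) If a state in $\Sigma_i$ has $K$ in this disc, then after $m+2$ steps the neurons have exchanged roles, with*
$$s'=f^m(K)/R+O(R^{-1/4}),\quad Y'=Z_{m+2}(h(s))+O(R^{-1/4}),\quad|v_1'|,|v_2'|\le R^{-2/5}.$$

*Proof.* (a) For $k_1=\lceil\log_2r\rceil+1$ we have $\zeta_{k_1}\le2$. Each further step divides $\zeta_k-z_+$ by at least $1+\eta$, which gives the first bound.

Let $\theta_k=2\zeta_k^2/\zeta_{k-1}\in(1+\eta,2)$. Then $\Lambda_m=(2/\zeta_m)\prod_{k=1}^m\theta_k\ge L$. Also
$$\theta_k\le2\zeta_k\le(1+\eta)(1+\zeta_k-z_+)^2=(1+\eta)\Big(\frac{\zeta_{k-1}-z_-}{\zeta_k-z_-}\Big)^2.$$
Telescoping gives $\prod\theta_k\le2^{k_1}(1+\eta)^m(2/\eta)^2\le r^CL$.

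For $|H-H_0|\le1/5$ we have $|Z_k|\le z_-$. Once $k\ge2r^2/c$, we have $a^k\le R^{-2}$, and so
$$|Z_{k+1}-z_-|\le(1-\eta)|Z_k-z_-|+C/R.$$
Since $\eta r^2\le2$, this gives $|Z_{m+2}-z_-|\le C/L$. Cauchy's estimate bounds the derivative.

(b) The map $f$ sends $\zeta_k(1+\sigma)$ to $\zeta_{k-1}[1+\theta_k\sigma(1+\sigma/2)]$. Initially $|\sigma|\le2\rho/\prod\theta_k$. As $n\rho\to0$, all relative deviations stay below $3\rho$, and the chain rule gives (b).

(c) One step of Eq. (2) gives $z_i=R^2H$, where $H=h(s)+O(R^{-1/3})$. A second step gives, with $H$ changed by $O(1/R)$,
$$z_j=K+O(R^{-1/3}),\qquad z_i=J-\kappa_ih(s)+O(R^{-1/3}),\qquad v_i=-bRH. \tag{4}$$

Before each of the next $m$ steps, we have inductively $|z_i|\le1$, $|z_j|\le3R^{1/2}$ and $|v_j|\le2R^{-1/3}$. Neuron $j$ thus follows $f$ with relative error $O(R^{-1/3})$ per step. By the calculation in (b), the final relative error is at most $Cn\Lambda_mR^{-1/3}\le R^{-1/4}$.

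At time $k+2$, neuron $i$ has $v_i=-bRHa^k+O(n/R)$. From $k=1$ on, it follows the recursion for $Z_k(H)$, with error $O(n/R)$ per step and Lipschitz constant at most 1. This gives the formula for $Y'$. Since $a^m\le R^{-2}$, both final recovery variables are $O(nR^{-1/2})$. ∎

We call this transition a *half-return with latency $m$*. To magnify it, put $\Lambda=\Lambda_n$ and
$$\bar Y=Z_{n+2}(H_0),\qquad\bar\kappa=\frac{\zeta_n-\bar Y}{H_0}\sim\frac\eta{H_0},\qquad\omega=\frac4{\Lambda\bar\kappa H_0},\qquad M=\frac\rho\omega=L^{3/4+o(1)}.$$
Introduce coordinates $(X,W,V)$ and parameters $\mu_j$ by
$$s=2+\omega X,\quad Y=\bar Y+\omega W/\Lambda,\quad V=R^{3/8}(v_i,v_j),\quad\kappa_j=\bar\kappa(1+\omega^2\mu_j/4).$$

Since $h(s)=H_0[1-(s-2)^2/4+\cdots]$, for bounded $\mu_j$ and $|X|\le2M$ we obtain
$$U:=\frac{\Lambda(K-\zeta_n)}\omega=\mu_j+W-E(X),\quad E=X^2(1+o(1)),\quad E'=2X(1+o(1)). \tag{5}$$
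Let $U_m=\Lambda(\zeta_m-\zeta_n)/\omega$, and note that $\Lambda_{n+1}/\Lambda=2\zeta_{n+1}\to1$. For $|U-U_m|\le3M$, Lemma 2 gives
$$X'=(U-U_m)(1+o(1))+o(1),\quad W'=\tfrac\Lambda\omega\big[Z_{m+2}(h(s))-\bar Y\big]+o(1),\quad V'=o(1). \tag{6}$$

The first term of $X'$ has derivative $1+o(1)$ in $U$. The additive errors are bounded by negative powers of $R$. By Cauchy's estimate, so are their derivatives on slightly smaller domains. We need three further facts.

1. By Lemma 2(a), $\partial W'/\partial X=o(1+|X|)$. For $m=n$ this gives $W'=o(1+|X|^2)$.
2. For real states, $-o(1)\le W'\le L^{1+o(1)}$. The lower bound holds because $Z_k(H)$ increases with $k$ and decreases with $H$, while $h(s)\le H_0$.
3. We have $U_n=0$ and $-L^{1+o(1)}\le U_{n+1}<-3M$. The last bound holds because $f^n(\zeta_{n+1})=\zeta_1$ is far from $2R$, so $\zeta_{n+1}$ is outside the disc of Lemma 2(b) for $m=n$.

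Two half-returns with latency $n$, starting in $\Sigma_2$, define $G=F^{2n+4}$. On bounded complex sets, with all derivatives,
$$G(X,W,V)\longrightarrow\big(\mu_2-(\mu_1+W-X^2)^2,\ 0,\ 0\big). \tag{7}$$

## III. Basin analysis

We first find a saddle whose unstable manifold meets both basins and has a homoclinic tangency. Unfolding this tangency repeatedly will force $\mathfrak u$ to zero. We use the standard fact that local invariant manifolds of hyperbolic fixed points of analytic maps, invertible or not, are analytic and vary analytically with parameters and continuously with the map.

### A. Attractors and their basins

Let $p$ be a saddle with one unstable direction, in a family with parameter $t$. Let $\xi$ be a defining function of $W^s_{\rm loc}(p)$. Homoclinic points are zeros of $\varphi=\xi\circ F^k$ on $W^u_{\rm loc}(p)$. Such a point is *transverse* if $\varphi'\ne0$. It is a *generic tangency* if $\varphi'=0$, $\varphi''\ne0$ and $\partial_t\varphi\ne0$.

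Fix $\mu_1=\mu_*:=(1+\sqrt2)^{1/3}$, and let $t=\mu_2$ range over a small fixed interval around $\mu_*^2$. This defines $g_1$ and $\mathcal G$. Lemma 1 supplies the rest state.

**Proposition 3.** *Throughout $\mathcal G$, the map $G$ has an attracting fixed point and a saddle $p$. The saddle has one multiplier $\lambda\in(13,14)$, and its other multipliers are $o(1)$. Its unstable manifold meets $B_0$ and $B_1$ and has a transverse homoclinic point. At some interior parameter it also has a generic tangency.*

*Proof.* At $t=\mu_*^2$, the limit (7) acts on the $X$-axis as $Q(X)=2\mu_*X^2-X^4$. The origin is superattracting. Since $\mu_*^6-2\mu_*^3=1$, the point $q=-\mu_*^2$ is fixed, with multiplier $8+4\sqrt2$. It is the only negative fixed point.

The map $Q$ increases from $[q,-\sqrt{\mu_*}]$ onto $[q,-q]$. So the right unstable branch of $q$ covers $[q,-q]$ and meets the basin of the origin. The critical point $-\sqrt{\mu_*}$ is nondegenerate and maps to $-q$ and then to $q$, which is a quadratic tangency. It unfolds generically, because
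$$\frac d{dt}\,[t+q(t)]=1-\frac1{7+4\sqrt2}\ne0.$$
All these properties persist for large $r$.

We now follow the left branch. Call a curve *admissible* if it is a graph over a subinterval of $[-M,-1]$, with slopes at most $1/2$, with $|V|\le1$, and with $W$ in the range given by fact 2. By Eqs. (5) and (6), along such a curve
$$dU/dX\ge1.4|X|,\qquad dX'/dX\ge1.3|X|,\qquad d(W',V')/dX=o(|X|).$$
Half-returns therefore stretch admissible curves and preserve admissibility, after truncation to $[-M,-1]$. The left branch grows until it contains an admissible curve reaching $X=-M$.

At that endpoint $U\le-M^2/2$, since $M^2=L^{3/2+o(1)}$ dominates $W$. Consequently
$$K\le\zeta_n-\frac{\omega M^2}{2\Lambda}\le z_+-\frac{\eta}{10\sqrt L}.$$
By Eq. (4) and Lemma 1, this point of $W^u(p)$ lies in $B_0$.

By fact 3, the same curve contains an arc on which $U$ covers $[U_{n+1}-2M,U_{n+1}+2M]$. With latency $n+1$, part of this arc maps onto an admissible curve over all of $[-M,-1]$.

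Any such curve has $U\le-M^2/2$ at its left end. It has $U>0$ at its right end, because $\mu_j>1.3$ and $W\ge-o(1)$. It therefore contains an arc that maps, with latency $n$, onto another such curve. Intersecting the nested arcs gives a point of $W^u(p)$ whose successive half-returns satisfy $-M\le X_k\le-1$.

Eqs. (5) and (6) and fact 1 show that $B=\limsup|X_k|$ obeys $B^2\le(2+B)(1+o(1))+o(B^2)$, so $B\le3$. Eventually, then, $W_k,V_k=o(1)$ and
$$X_k=-\sqrt{\mu_j-X_{k+1}}+o(1).$$
These inverse branches are contractions, so the orbit stays $o(1)$-close to that of $p$. It thus lies in $W^s(p)$. The tangent vector to the curve grows exponentially, so the intersection is transverse. ∎

### B. Uncertainty exponent

From now on $r$ is fixed. Call $t$ a *tangency parameter* if $p$ has a generic tangency.

Straighten the local invariant manifolds of $p$ and linearize $G$ on the unstable one. This gives analytic coordinates $(\xi,w)$, with $w$ three-dimensional, in which
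$$\xi'=\lambda_t\xi\,(1+O(|w|)),\qquad|w'|\le\nu|w|,\qquad\nu\lambda_t^3<1.$$
The product of the factors $1+O(|w|)$ along an orbit converges uniformly. After shrinking and rescaling the chart, we obtain, as $\ell\to\infty$,
$$G^\ell(\xi,w)=\big(\lambda_t^\ell\xi\,[\Theta(w,t)+o(1)],\ O(\nu^\ell)\big)\quad\text{for }|\lambda_t^\ell\xi|\le1,\ |w|\le1. \tag{8}$$
This holds for complex arguments, and $\Theta$ is holomorphic and close to 1.

Eq. (8) has two consequences.

- If a curve crosses $\{\xi=0\}$ from one side to the other, its iterates contain arcs converging uniformly to $\{w=0,\ |\xi|\le1/2\}$. The curve therefore meets every open basin that meets $W^u(p)$.
- If the curve is analytic and the crossing is transverse, these arcs converge with all derivatives, including those in $t$.

A *$\gamma$-window* is an iterate $T$ of $F$, written in analytic coordinates $(X,W)$ on $[-3,3]\times\{W\in\mathbb R^3:|W|\le1\}$, with two properties. First, $T$ is $\gamma$-close in $C^1$ to $(2-X^2,0)$. Second, every curve in this box from $X=0$ to $X=1$ has an iterate that crosses $W^s_{\rm loc}(p)$ from one side to the other.

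**Lemma 4.** *For any $\gamma>0$, every tangency parameter is a limit of other tangency parameters at which $F$ has a $\gamma$-window near $p$. The window persists under small changes of all parameters.*

*Proof.* By the second consequence of Eq. (8), the branch carrying the transverse homoclinic point has generic tangencies at arbitrarily close parameters. We may thus assume that both lie on the same branch, at a parameter $t_0$. Taking preimages, place the tangency at $(\xi_0,0)$, with $0<\xi_0<1/(100\lambda)$. There are transverse homoclinic points on both sides of $\xi_0$, within distance $\lambda\xi_0$.

*Rescaling.* Let $F^k$ carry the tangency point into $\{\xi=0,\ |w|<1/2\}$. Set $T=G^\ell\circ F^k$ and $A=\lambda_{t_0}^\ell$, and write
$$\xi=\xi_0+\sigma/\sqrt A,\qquad t=t_0+\theta/A.$$
By Eq. (8), the $\xi$-component of $T$ on $w=0$ converges to $c_1\theta+c_2\sigma^2$, with $c_1c_2\ne0$. The convergence is uniform on the complex domain $|c_1\theta|\le2\xi_0$, $|c_2\sigma^2|\le4\lambda\xi_0$.

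Let $\xi_c(t)$ be the critical point of this component and $\xi_v(t)$ its critical value. With $B=c_2A$, define
$$X=-B(\xi-\xi_c),\qquad W=A^3w,\qquad\tau=-B(\xi_v-\xi_c).$$
Since $c_1\ne0$, we may use $\tau$ as the parameter. Changing $w$ by $O(A^{-3})$ changes the image of $X$ by $O(A^{-1})$, and $A^3\nu^\ell\to0$. Hence
$$T(X,W)=\big(\tau-X^2(1+o(1))+o(1),\ o(1)\big), \tag{9}$$
uniformly for complex $|X|^2\le3\lambda\xi_0|B|$ and bounded $W,\tau$.

*Pulling back the stable manifold.* Take the transverse homoclinic point on the side $X<0$. The piece of $W^s(p)$ through it is a holomorphic graph
$$X=\Psi_0(W,\tau)=-D_0(1+o(1)),\qquad D_0\to\infty,\quad D_0\le\lambda\xi_0|B|.$$
Put $D_{j+1}=\sqrt{2+D_j}$. We claim that successive preimages of this piece contain graphs $X=\Psi_j(W,\tau)$ with
$$|\Psi_j+D_j|\le D_j/4\qquad\text{for }|W|\le2,\ |\tau-2|\le1/2.$$

Indeed, by Eq. (9) the preimage of the $j$th graph solves
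$$X=-\sqrt{\tau-\Psi_j(o(1),\tau)}\,(1+o(1)).$$
The right side maps the disc of radius $D_{j+1}/4$ about $-D_{j+1}$ into the concentric disc of radius $D_{j+1}/5$. So there is a unique solution, which is simple and holomorphic in $(W,\tau)$. At $(W,\tau)=(0,2)$, each step multiplies the relative error by at most $0.6$ and adds $o(1)$. Thus $\Psi_j(0,2)=-D_j(1+o(1))$ uniformly in $j$.

Choose $j=j(\ell)$ with $\sqrt5<D_j\le3$. By Montel's theorem, $\Psi_{j(\ell)}(0,\tau)$ converges along a subsequence to some $\psi_0(\tau)$, with $\psi_0(2)<-2$. For each fixed $i\ge1$, the graph $\Psi_{j(\ell)+i}$ then converges to $\psi_i(\tau)$, where $\psi_{i+1}=-\sqrt{\tau-\psi_i}$. Near $\tau=2$,
$$\psi_i\longrightarrow\psi_\infty=-\tfrac12\big(1+\sqrt{1+4\tau}\big)$$
uniformly, and the sequence is strictly increasing for real $\tau$.

*The new tangency.* The line $W=0$ lies in $W^u(p)$. In the limit, $T^2$ maps it by $X\mapsto\tau-(\tau-X^2)^2$, which has a nondegenerate minimum $\tau-\tau^2$ at $X=0$.

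The equation $\tau-\tau^2=\psi_\infty(\tau)$ has a simple root at $\tau=2$, where the two slopes are $-3$ and $-1/3$. Hence $\tau-\tau^2=\psi_i(\tau)$ has a simple root $\tau_i\to2$. Fix a large $i$. For large $\ell$ in the subsequence, we obtain a generic tangency at a parameter near $\tau_i$, where $T$ is $\gamma$-close to $(2-X^2,0)$.

At this parameter, $T^2$ sends the face $X=0$ close to $X=\psi_i<\psi_{i+1}$, and the face $X=1$ close to $X=1$. Every curve joining these faces therefore has an image crossing the graph $\Psi_{j(\ell)+i+1}\subset W^s(p)$. This graph is a regular preimage of $\{\xi=0\}$, so the crossing property holds and is stable under perturbation.

Finally, $t-t_0\sim\xi_0/(c_1A)$ is nonzero and tends to zero. ∎

**Lemma 5.** *For every $N\ge2$ there is $\gamma>0$ with the following property. Any $\gamma$-window contains a set $\Gamma$, with $\dim_H\Gamma\ge4-2/(N+1)$, that lies in the closure of every open basin meeting $W^u(p)$. Moreover, $\mathfrak u\le20/(N-1)$.*

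*Proof.* In the coordinate $X=-2\cos\vartheta$, the map $2-X^2$ doubles $\vartheta$. Its $N$th iterate has $2^{N-1}$ monotone branches in $[\pi/4,3\pi/4]$. The middle half of each branch maps affinely onto that interval.

Call a 1-Lipschitz graph over $\vartheta\in[\pi/4,3\pi/4]$ with $|W|\le1/2$ *horizontal*. For small $\gamma$, every horizontal curve contains $2^{N-1}$ uniformly separated arcs that $T^N$ maps onto horizontal curves. The expansion lies between $2^{N-1}$ and $2^{N+1}$, and $T^N$ is $2^{N+1}$-Lipschitz near these arcs.

Iterate this construction on each segment $W=\text{const}$. At level $k$ there are $2^{(N-1)k}$ arcs, with lengths $O(2^{-(N-1)k})$ and with gaps at least a constant times $2^{-(N+1)k}$. By the mass distribution principle, the limiting Cantor set has dimension at least $(N-1)/(N+1)$. Let $\Gamma$ be the union of these Cantor sets over the three-dimensional ball of $W$. The slicing inequality [16, Ch. 7] gives $\dim_H\Gamma\ge3+(N-1)/(N+1)$.

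Every horizontal curve joins $X=0$ to $X=1$, so it meets each open basin that meets $W^u(p)$. The same is then true of every level-$k$ arc. Hence $\Gamma$ lies in the closure of each such basin.

Horizontal curves form a compact family. Each of them therefore passes through the center of a ball of fixed radius in $B_0$, and likewise in $B_1$. Pulling back, every ball of radius $\epsilon/2$ centered on $\Gamma$ contains, in each of the two basins, a ball of radius at least a constant times $\epsilon^{(N+1)/(N-1)}$.

Lower box dimension is at least Hausdorff dimension. So for small $\epsilon$ there are at least $\epsilon^{-4+3/N}$ disjoint balls of radius $\epsilon/2$ centered on $\Gamma$, all in $\Omega$. Thus
$$\varrho(\epsilon)\ge\text{const}\cdot\epsilon^{-4+3/N}\,\epsilon^{8(N+1)/(N-1)}\,\epsilon^{-4}\ge\epsilon^{20/(N-1)}$$
for all sufficiently small $\epsilon$. ∎

**Proof of part (ii).** Start from the tangency parameter of Proposition 3. By Lemma 4, any open interval containing a tangency parameter contains two disjoint closed subintervals with the following properties. Each has a tangency parameter in its interior, and the conclusion of Lemma 5, for a prescribed $N$, holds throughout it.

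Repeat this choice with $N=2,3,\ldots$. The nested intervals define uncountably many parameters at which Lemma 5 holds for every $N$. Since $B_0$ and $B_1$ are disjoint and open, each set $\Gamma$ lies in $\partial B_0\cap\partial B_1$. This intersection therefore has dimension 4, and $\mathfrak u=0$. ∎

### C. Basin entropy

Cover $\Omega$ with boxes of side $\epsilon$, and color states according to whether they lie in $B_0$, in $B_1$, or elsewhere. The basin entropy $S_b(\epsilon)$ [17] is the average over boxes of $-\sum p_j\ln p_j$, where the $p_j$ are the color fractions.

This sum is at least $\sum p_j(1-p_j)$, the probability that two independent points of the box differ in color. Fix $\theta>0$ and count only pairs within distance $\epsilon^{1+\theta}$. A fraction $O(\epsilon^\theta)$ of those pairs is separated by a wall of the grid, so
$$S_b(\epsilon)\ge\text{const}\cdot\epsilon^{4\theta}\big[\varrho(\epsilon^{1+\theta})-O(\epsilon^\theta)\big].$$
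When $\mathfrak u=0$, this exceeds $\epsilon^{5\theta}$ for small $\epsilon$. At the couplings of part (ii), the basin entropy therefore eventually exceeds every positive power of $\epsilon$.

### D. Robustness of results

We now prove part (iii). Choose $N$ with $20/(N-1)<\delta$. Take an open parameter interval on which Lemma 5 holds and which contains a tangency parameter. Unfolding that tangency gives the return maps (9), for parameters inside the same interval.

For $\tau$ near 0, the map (9) has an attracting fixed point that attracts $(0,0)\in W^u(p)$. This is a third attractor, and Lemma 5 puts $\Gamma$ in the boundary of its basin. Hyperbolic periodic orbits, the window, and intersections of $W^u(p)$ with open basins all persist when the six parameters vary slightly. This proves the last assertion of (iii).

For the strange attractor we use the following result [15].

**Viana's theorem.** *Consider a smooth family of embeddings that is sufficiently $C^3$-close, in the variables and the parameter, to $(x,W)\mapsto(1-\tau x^2,0)$. For a positive-measure set of $\tau\in(1,2)$, the closure of the unstable manifold of the fixed point $P$ with $x>0$ is a strange attractor. That is, its basin has nonempty interior, and it contains a dense orbit along which the derivative grows exponentially.*

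As noted in Ref. [18], the proof also uses a distortion bound for the Jacobian determinant, so we check that too. Closeness follows from Eq. (9) with $x=X/\tau$.

*Embedding.* All our homoclinic orbits, and hence the orbits defining $T$, are concatenations of half-returns. It suffices to check each step of a real half-return. Given $v_i'$, the first term of Eq. (2) equals
$$\Phi_i(z_i)=z_i^2\exp\big[v_i'/a+(b/a-1)z_i/R\big].$$
By the mean value theorem, the step is injective and nonsingular provided that
$$g_1/\phi_1+g_2/\phi_2\ne1, \tag{10}$$
where $\phi_i>0$ is any intermediate value of $\Phi_i'$.

The neuron receiving the spike has $\phi_j\ge1/3$, so its term is $O(R^{-2})$. For the firing neuron, $g_i/\phi_i$ can lie in $[1/2,2]$ only during recovery, at a time $k+2$ with $bRH_0a^k=2r+O(\ln r)$. At such a time $z_i=1/4+o(1)$. Since $H=H_0(1+O(\rho^2))$,
$$\ln(g_i/\phi_i)=\ln(2\eta/H_0)-2r+bRH_0a^k+o(1)\qquad(r\to\infty).$$

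Successive values of $bRH_0a^k$ in this range differ by $2c+o(1)$, while $\ln\eta$ ranges over an interval of length $\ln2$. We can therefore choose $\eta$, at the outset, so that the main term has modulus at least $\min(c,1)/4$ for every $k$. Then Eq. (10) holds and $T$ is an embedding.

*Distortion.* Each of the $O(\ell)$ intermediate iterates defining $T$ is a bounded holomorphic function of $(\sigma,\theta,Aw)$ on a fixed polydisc. Bounded sets of $(X,W,\tau)$ have size $O(A^{-1/2})$ in these variables. The Jacobians of the individual factors are bounded away from zero in a small chart. Hence $\log\det DT$ is constant up to $O(\ell A^{-1/2})$, and by Cauchy's estimate its derivatives also tend to zero.

Viana's theorem now gives strange attractors for a positive-measure set of $g_2$. Every horizontal curve of the earlier window has iterates converging to $W^u_{\rm loc}(p)$. These iterates cross the new box and meet $W^s_{\rm loc}(P)$, which is a nearly vertical graph contained in $B_2$. Thus $\Gamma\subset\overline{B_2}$. Since also $\Gamma\subset\overline{B_0}$, it lies in $\partial B_2$. This completes the proof of the theorem. ∎

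## IV. Conclusions and future work

Two coupled Chialvo neurons can have an uncertainty exponent of exactly zero and a basin boundary with the full dimension of the state space. These values are optimal. They occur between two open basins of stable periodic states, with neurons that are quiescent in isolation, a case excluded from the parameter sweep of Ref. [3]. Arbitrarily small exponents persist on open parameter sets, and they also occur alongside a strange attractor.

The theorem concerns an asymptotic regime. The current is about $1/(4R)$, and the couplings are nearly equal and about $\eta/(H_0R^2)$. It does not certify the estimate $\mathfrak u\approx0.182$ at the parameter point of Ref. [3], and it does not address the classification of the basins at infinity. It remains open whether $\mathfrak u=0$ occurs at $a=1$ with moderate coupling, and whether it occurs on a parameter set of positive measure.
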